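\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\g}{\gamma}
\newcommand{\nh}[1]{{\|#1\|}_{H^1}}
\newcommand{\nld}[1]{{\|#1\|}_{L^2}}
\newcommand{\nx}[1]{{\|#1\|}_{X_\mu}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

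\title{A short proof of the multi-existence of multi-solitons for the supercritical nonlinear Schr\"odinger equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $N$ solitons with distinct speeds of the $L^2$ supercritical nonlinear Schr\"odinger equation on the line, Combet constructed an $N$-parameter family of solutions converging exponentially to their sum. We give a short proof of this theorem, which does not assume that one such solution is already known. All the solutions come from a single contraction argument: the linearized equation is inverted around each soliton by a Laplace transform in time, and these inverses are glued by an algebraic identity. The proof uses no energy functional, no coercivity, no modulation, no limit of backward solutions and no topological argument.
\end{abstract}

\section{Introduction}

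\subsection{The nonlinear Schr\"odinger equation}

Let $p>5$ be a real number. This paper deals with the focusing, $L^2$ supercritical equation
\begin{equation} \label{eq:NLS} \tag{NLS}
i\partial_t u+\px^2u+|u|^{p-1}u=0,\qquad (t,x)\in\R^2,
\end{equation}
whose Cauchy problem is locally well-posed in $H^1(\R)$ \cite{GV}. A \emph{solution} on an interval $I$ is a function $u\in C(I,H^1)$ satisfying \eqref{eq:NLS} in the sense of distributions.

For $c>0$, the positive even $H^1$ solution of $Q_c''+Q_c^p=cQ_c$ is
\[ Q_c(x)=c^{\frac1{p-1}}Q(\sqrt c\,x),\qquad Q(x)=\left(\frac{p+1}{2\cosh^2\left(\frac{p-1}2x\right)}\right)^{\frac1{p-1}}. \]
The symmetries of the equation turn the standing wave $e^{ict}Q_c$ into the \emph{solitons}
\[ R_{c,\g_0,v,x_0}(t,x)=Q_c(x-vt-x_0)\,e^{i(\frac v2x-\frac{v^2}4t+ct+\g_0)},\qquad \g_0,v,x_0\in\R. \]
These are unstable when $p>5$ \cite{GSS}, and the linearized flow has a pair of nonzero real eigenvalues. For the cubic equation in dimension $3$, Duyckaerts and Roudenko \cite{DR}, following Duyckaerts and Merle \cite{DM}, used the decaying eigenmode to build a one-parameter family of solutions converging to a single soliton.

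\subsection{Multi-solitons}

Fix $N\geq2$ and
\begin{equation} \label{eq:param}
v_1,\dots,v_N\in\R\ \text{ pairwise distinct},\quad c_1,\dots,c_N>0,\quad \g_1,\dots,\g_N\in\R,\quad x_1,\dots,x_N\in\R.
\end{equation}
Write $R_k=R_{c_k,\g_k,v_k,x_k}$ and $R=\sum_{k=1}^NR_k$. An \emph{$N$-soliton} is a solution $u$ with $\nh{u(t)-R(t)}\to0$ as $t\to+\infty$. The earlier constructions relevant here are of two kinds.

\begin{itemize}
\item \emph{Backward energy estimates.} Multi-solitons were obtained by Merle \cite{Me} in the critical case and by Martel and Merle \cite{MM} in the subcritical case, as limits of solutions with data prescribed at times $S_n\to+\infty$. C\^ote, Martel and Merle \cite{CMM} reached the supercritical case by selecting these data with Brouwer's theorem. Starting from their solution, and adapting his work on the generalized Korteweg--de Vries equation \cite{Co1}, Combet \cite{Co2} obtained the $N$-parameter family of Theorem \ref{th:main} below. For large relative speeds, C\^ote and Le Coz \cite{CL} treated excited states and obtained a one-parameter family.
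\item \emph{Fixed point arguments.} Le Coz, Li and Tsai \cite{LLT} constructed multi-solitons by a contraction based on the free Schr\"odinger group. Their method is much more direct, but it requires large relative speeds.
\end{itemize}

See also \cite{CF} for smoothness and conditional uniqueness of multi-solitons, and the work of Chen and Moutinho \cite{CM1,CM2} for a dispersive theory of the linearized equation with several moving potentials and its application to asymptotic stability.

\subsection{Main result and outline of the paper}

Our aim is to prove Combet's theorem by a contraction, with no condition on the speeds.

\begin{theo}[{\cite[Theorem 1.3]{Co2}}] \label{th:main}
Let $p>5$, $N\geq2$, and let the parameters \eqref{eq:param} be given. There are $\g>0$ and a family $(\varphi_A)_{A\in\R^N}$ of solutions of \eqref{eq:NLS} with the following properties.
\begin{enumerate}[(i)]
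\item For each $A\in\R^N$, there are $C,t_0>0$ such that $\varphi_A$ is defined on $[t_0,+\infty)$ and
\[ \forall t\geq t_0,\quad \nh{\varphi_A(t)-R(t)}\leq Ce^{-\g t}. \]
\item If $A\neq A'$, then $\varphi_A(t)\neq\varphi_{A'}(t)$ for all large $t$.
\end{enumerate}
\end{theo}

\begin{rem}
As in \cite{Co2}, the parameter $A_j$ is the amplitude of the decaying eigenmode of the $j$-th soliton; see \eqref{eq:step}. We do not address the classification of multi-solitons.
\end{rem}

Section \ref{sec:prelim} fixes the notation and recalls the one spectral fact that we use, the existence of a decaying eigenmode. In Section \ref{sec:construction}, the theorem is deduced from Proposition \ref{th:key}, which says that \emph{an approximate $N$-soliton with an exponentially small error is close to an exact one, with an arbitrarily small loss in the exponent}. One application of it gives a first multi-soliton, and $N$ more give the family. An elementary estimate on the overlap of the solitons is proved in Appendix \ref{app}.

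To prove Proposition \ref{th:key}, we invert the linearized equation on functions decaying like $e^{-\mu t}$. On such functions the free Duhamel operator $S$ has norm $1/\mu$, whereas the potentials $V_k$ created by the solitons are of size $1$. A direct iteration thus needs a large $\mu$, hence large speeds. We replace it with two observations, valid for small $\mu$ as well.
\begin{itemize}
\item A single potential is stationary in its own frame. By a Laplace transform and the analytic Fredholm theorem, $I-V_kS$ is invertible for all $\mu>0$ outside a countable set. We do not need to know this set, and no mode has to be treated separately.
\item The operator $SV_k$ gains the weight $|x-v_kt|^{1/2}$. Hence $V_lSV_k$ is small at large times if $l\neq k$, and the $N$ inverses can be glued.
\end{itemize}

Several ideas are borrowed. The induction in the proof of Theorem \ref{th:main}, which adds the eigenmodes one at a time to an exact solution, is Combet's \cite{Co1,Co2}. The closest predecessors of our contraction are \cite{LLT} and, for one soliton, \cite{DM,DR}. Inverting an evolution equation for non-exceptional exponential weights goes back to Agmon and Nirenberg \cite{AN}, and the gain of a weight is related to Kato smoothing \cite{Ka}. The gluing identity is the first step of a multiple scattering expansion in the manner of Faddeev \cite{Fa}; see \cite{Ya,Ha} for scattering by moving potentials. Our contribution is to combine these tools so that they replace the energy and topological arguments of \cite{CMM,Co2}.

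\section{Preliminary results} \label{sec:prelim}

\begin{notation}
\begin{enumerate}[(a)]
\item We set $D=\partial_t-i\px^2$ and $f(u)=|u|^{p-1}u$, so that \eqref{eq:NLS} reads $Du=if(u)$.
\item We view $f$ as a map from $\R^2$ to $\R^2$. Since $p>5$, it is of class $C^4$. Its differential $f'(a)$ is a real $2\times2$ matrix, and
\[ f'(a)h=a^{p-1}\left(\tfrac{p+1}2h+\tfrac{p-1}2\bar h\right)\ \text{ for } a\geq0,\qquad f'(e^{i\theta}a)(e^{i\theta}h)=e^{i\theta}f'(a)h. \]
\item Constants $C$, and those implicit in $O(\cdot)$, never depend on the times $t$ and $T$.
\end{enumerate}
\end{notation}

The space $H^1(\R)$ is an algebra and embeds in $L^\infty$. As $f'$ is $C^2$, the chain rule gives, for $u,w$ in a bounded subset of $H^1$,
\begin{equation} \label{eq:lip}
\nh{f'(u)-f'(w)}\leq C\nh{u-w}.
\end{equation}

\subsection{Linearized operator around one soliton}

The linearization of \eqref{eq:NLS} at $e^{ict}Q_c$ is $\partial_th+\cL_ch=0$, where $\cL_ch=-i\left(h''-ch+f'(Q_c)h\right)$. The following fact is classical.

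\begin{prop}[\cite{Gr,We}] \label{th:eigen}
For $p>5$, there exist $e_0>0$ and $Y\in H^2(\R,\C)$ with $\nld Y=1$ and $\cL_1Y=e_0Y$.
\end{prop}

The eigenvalue equation is $-Y''+(1+ie_0)Y=f'(Q)Y$. Thus $Y$ is the convolution of the exponentially decaying function $f'(Q)Y$ with $e^{-\kappa|x|}/(2\kappa)$, where $\kappa^2=1+ie_0$ and $\re\kappa>0$. It follows that $Y$ and $Y'$ decay exponentially. By scaling, $Y_c(x)=c^{1/4}Y(\sqrt c\,x)$ satisfies $\cL_cY_c=ce_0Y_c$.\footnote{The eigenvalue is written $c^{3/2}e_0$ in \cite{Co2}. Only its positivity and its monotonicity in $c$ matter.}

\subsection{Interactions between solitons}

\begin{notation}
For $1\leq k\leq N$, we set:
\begin{enumerate}[(i)]
\item $y_k=x-v_kt-x_k$ and $\theta_k=\frac12v_kx-\frac14v_k^2t+c_kt+\g_k$, so that $R_k=e^{i\theta_k}Q_{c_k}(y_k)$;
\item $e_k=c_ke_0$, $Y_k=e^{i\theta_k}Y_{c_k}(y_k)$ and $r_k=e^{-e_kt}Y_k$;
\item $V_k=if'(R_k)$, acting by pointwise matrix multiplication, and $V=\sum_{k=1}^NV_k$.
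\end{enumerate}
\end{notation}

For any function $w(t,y)$, a direct computation gives
\begin{equation} \label{eq:frame}
D\big[e^{i\theta_k}w(t,y_k)\big]=e^{i\theta_k}\big[\partial_tw-i(\py^2-c_k)w\big](t,y_k),\qquad V_k\big[e^{i\theta_k}w(t,y_k)\big]=e^{i\theta_k}\big[if'(Q_{c_k})w\big](t,y_k).
\end{equation}
In particular, $Dr_k=V_kr_k$. Moreover, there is $\eta>0$ such that
\begin{equation} \label{eq:decay}
|R_k|+|\px R_k|+|Y_k|+|\px Y_k|+|V_k|+|\px V_k|\leq Ce^{-\eta|y_k|}.
\end{equation}
With $v_*=\min_{k\neq l}|v_k-v_l|$, we define once and for all
\[ \g=\tfrac13\min\left\{\tfrac12\eta v_*,e_1,\dots,e_N\right\}>0. \]

\begin{lem} \label{th:interact}
For $t\geq0$ and $j\neq l$,
\[ \Big\|f(R)-\sum_kf(R_k)\Big\|_{H^1}+\Big\|f'(R)-\sum_kf'(R_k)\Big\|_{H^1}+\nh{(f'(R)-f'(R_j))Y_j}+\int|Y_j||Y_l|\leq Ce^{-3\g t}. \]
\end{lem}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{Construction of the family of multi-solitons} \label{sec:construction}

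All our solutions are produced by the following statement.

\begin{prop} \label{th:key}
Let $0<\mu<\nu$ and $U\in C([T_0,+\infty),H^1)$. Assume that $\Omega:=DU-if(U)$ belongs to $C([T_0,+\infty),H^1)$ and that, as $t\to+\infty$,
\[ \nh{U(t)-R(t)}\to0,\qquad \nh{\Omega(t)}=O(e^{-\nu t}). \]
Then there are $t_0>0$ and a solution $u$ of \eqref{eq:NLS} on $[t_0,+\infty)$ such that
\[ \forall t\geq t_0,\quad \nh{u(t)-U(t)}\leq e^{-\mu t}. \]
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{th:main}]
Relabel the solitons so that $e_1\leq\dots\leq e_N$.

(i) For $U=R$, we have $\Omega=i\sum_kf(R_k)-if(R)$, which is $O(e^{-3\g t})$ in $H^1$ by Lemma \ref{th:interact}. Proposition \ref{th:key} gives a solution $\varphi_0$ which satisfies the case $j=0$ of
\begin{equation} \label{eq:close}
\nh{\varphi_j(t)-R(t)}=O(e^{-2\g t}).
\end{equation}
Let $1\leq j\leq N$, and suppose that we have chosen a solution $\varphi_{j-1}$, depending only on $A_1,\dots,A_{j-1}$, for which \eqref{eq:close} holds. Take $U=\varphi_{j-1}+A_jr_j$. Since $D\varphi_{j-1}=if(\varphi_{j-1})$ and $Dr_j=if'(R_j)r_j$,
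\[ \Omega=-iA_j\int_0^1\big[f'(\varphi_{j-1}+sA_jr_j)-f'(R)\big]r_j\,ds-iA_j\big[f'(R)-f'(R_j)\big]r_j. \]
By \eqref{eq:lip}, \eqref{eq:close}, Lemma \ref{th:interact} and $e_j\geq3\g$, we get $\nh{\Omega(t)}=O(e^{-(e_j+2\g)t})$. Proposition \ref{th:key} now gives a solution $\varphi_j$, which we choose once for each $(A_1,\dots,A_j)$, such that for large $t$
\begin{equation} \label{eq:step}
\nh{\varphi_j(t)-\varphi_{j-1}(t)-A_je^{-e_jt}Y_j(t)}\leq e^{-(e_j+\g)t}.
\end{equation}
This solution again satisfies \eqref{eq:close}. After $N$ steps, we set $\varphi_A=\varphi_N$, and (i) holds.

(ii) Let $j$ be the first index with $A_j\neq A_j'$. The two constructions share the same $\varphi_{j-1}$. Summing \eqref{eq:step} over the indices $k\geq j$, for which $e_k\geq e_j$, we find in $H^1$
\[ \varphi_A(t)-\varphi_{A'}(t)=\sum_{k\geq j}(A_k-A_k')e^{-e_kt}Y_k(t)+O(e^{-(e_j+\g)t}). \]
Since $\nld{Y_j}=1$ and $\int|Y_j||Y_k|\to0$ for $k\neq j$, we conclude that
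\[ \lim_{t\to+\infty}e^{e_jt}\int(\varphi_A-\varphi_{A'})(t)\,\overline{Y_j(t)}=A_j-A_j'\neq0. \qedhere \]
\end{proof}

It remains to prove Proposition \ref{th:key}.

\subsection{Equation of the correction}

The function $u=U+z$ solves \eqref{eq:NLS} if and only if
\begin{equation} \label{eq:z}
(D-V)z=\omega(z)-\Omega,\qquad\text{where}\quad \omega(z)=if(U+z)-if(U)-Vz.
\end{equation}
We have $\omega(0)=0$ and
\[ \omega(z)-\omega(\tilde z)=i\int_0^1\Big[f'\big(U+sz+(1-s)\tilde z\big)-\sum_kf'(R_k)\Big](z-\tilde z)\,ds. \]
Hence, by \eqref{eq:lip} and Lemma \ref{th:interact}, for large $t$ and for $z,\tilde z$ in the unit ball of $H^1$,
\begin{equation} \label{eq:omega}
\nh{\omega(z)-\omega(\tilde z)}\leq C\left(\nh{U(t)-R(t)}+e^{-3\g t}+\nh z+\nh{\tilde z}\right)\nh{z-\tilde z}.
\end{equation}

\subsection{Fixed point argument assuming an approximate inverse}

For $\mu>0$, let $X_\mu$ be the real Hilbert space of functions $g:\R\to H^1(\R,\C)$ such that
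\[ \nx g^2=\int_\R e^{2\mu t}\nh{g(t)}^2\,dt<+\infty. \]
Let $\chi_T$ be the indicator function of $\{t\geq T\}$. The next proposition provides a right inverse of $D-V$, up to an error which is small at large times.

\begin{prop} \label{th:inverse}
For every $\mu>0$ outside a countable set, there are bounded linear operators $P$ and $\cE$ on $X_\mu$ such that, for all $h\in X_\mu$, we have $Ph\in C(\R,H^1)$,
\[ (D-V)Ph=h-\cE h,\qquad \sup_{t\in\R}e^{\mu t}\nh{Ph(t)}\leq C\nx h, \]
and $\nx{\chi_T\cE h}\leq CT^{-1/2}\nx h$ for all $T\geq1$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{th:key} assuming Proposition \ref{th:inverse}]
Choose $\mu'\in(\mu,\nu)$ outside the countable set. It is enough to find a solution with $\nh{u(t)-U(t)}=O(e^{-\mu't})$, since the constant is then absorbed by taking $t_0$ large. We write $\mu$ for $\mu'$ from now on.

For $T$ large and $h$ in the closed unit ball of $X_\mu$, define
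\[ \Phi(h)=\chi_T\big(\cE h+\omega(Ph)-\Omega\big), \]
which is understood to be $0$ for $t<T$. For $t\geq T$, we have $\nh{Ph(t)}\leq Ce^{-\mu T}\leq1$. Therefore \eqref{eq:omega} and Proposition \ref{th:inverse} give, on the unit ball,
\[ \nx{\Phi(h)-\Phi(\tilde h)}\leq C\Big(T^{-1/2}+\sup_{t\geq T}\nh{U(t)-R(t)}+e^{-3\g T}+e^{-\mu T}\Big)\nx{h-\tilde h}. \]
Moreover, $\nx{\Phi(0)}=\nx{\chi_T\Omega}\leq Ce^{-(\nu-\mu)T}$. Fix $T$ so large that the Lipschitz constant and $\nx{\Phi(0)}$ are both at most $\frac12$. Then $\Phi$ is a contraction of the unit ball into itself, and it has a fixed point $h$.

The function $z=Ph$ belongs to $C(\R,H^1)$ and satisfies $\nh{z(t)}\leq Ce^{-\mu t}$. For $t>T$, we have $(D-V)z=h-\cE h=\omega(z)-\Omega$, which is \eqref{eq:z}. So $u=U+z$ is the required solution.
\end{proof}

\subsection{Proof of Proposition \ref{th:inverse}}

For $g\in X_\mu$, consider the free Duhamel integral
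\[ Sg(t)=-\int_t^{+\infty}e^{i(t-s)\px^2}g(s)\,ds. \]
We have $e^{\mu t}\nh{Sg(t)}\leq\int_t^{+\infty}e^{-\mu(s-t)}e^{\mu s}\nh{g(s)}\,ds$. By the inequalities of Young and Cauchy--Schwarz,
\begin{equation} \label{eq:S}
\nx{Sg}\leq\mu^{-1}\nx g,\qquad \sup_{t\in\R}e^{\mu t}\nh{Sg(t)}\leq(2\mu)^{-1/2}\nx g.
\end{equation}
Moreover, $Sg\in C(\R,H^1)$ and $DSg=g$. By \eqref{eq:decay}, the operators $K_k=V_kS$ are bounded on $X_\mu$.

\subsubsection{Inversion around one soliton}

Let $\rho(y)=(1+|y|)^{1/2}$ and $\rho_k=\rho(y_k)$. Note that $|\rho'|\leq\rho$ and $\rho(a+b)\leq\rho(a)\rho(b)$.

\begin{lem} \label{th:one}
Let $1\leq k\leq N$.
\begin{enumerate}[(i)]
\item For every $\mu>0$ outside a countable set, $I-K_k$ is invertible on $X_\mu$.
\item For every $\mu>0$, the operator $\rho_kSV_k$ is bounded on $X_\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Reduction to a convolution.} Write $c=c_k$. The change of unknown $g(t,x)=e^{i\theta_k}w(t,y_k)$ is an automorphism of $X_\mu$. By \eqref{eq:frame}, it turns $e^{i(t-s)\px^2}$ into $e^{i(t-s)(\py^2-c)}$, $V_k$ into $if'(Q_c)$, and $\rho_k$ into $\rho$.

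Next we complexify, which affects neither boundedness nor invertibility. Every pair of functions in $X_\mu$ can be written uniquely as $(a,\bar a)+i(b,\bar b)$ with $a,b\in X_\mu$, so the complexification of $X_\mu$ is the same space with values in $\C^2$. There, $S$ becomes $\mathrm{diag}(S_+,S_-)$ and $V_k$ becomes the multiplication by $W$, where
\[ S_\pm w(t)=-\int_0^{+\infty}e^{\mp i\sigma(\py^2-c)}w(t+\sigma)\,d\sigma,\qquad W(y)=\frac i2Q_c^{p-1}(y)\begin{pmatrix}p+1&p-1\\1-p&-p-1\end{pmatrix}. \]

By Plancherel's theorem, the transform $\widehat w(\lambda)=\int_\R e^{\lambda t}w(t)\,dt$ is an isomorphism from this space onto $L^2(\mu+i\R,H^1(\R,\C^2))$. It commutes with the multiplications by $W$ and by $\rho$, and
\[ \widehat{S_\pm w}(\lambda)=-\big(\lambda\pm i(\py^2-c)\big)^{-1}\widehat w(\lambda)=\mp i\big(-\py^2+c\pm i\lambda\big)^{-1}\widehat w(\lambda)=G_\lambda^\pm*\widehat w(\lambda). \]
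Here the convolution is in $y$ and, for any $\lambda$ with $\re\lambda>0$,
\[ G_\lambda^\pm(y)=\mp i\,\frac{e^{-\kappa|y|}}{2\kappa},\qquad \kappa^2=c\pm i\lambda,\quad \re\kappa>0. \]
Since $2|\kappa|\re\kappa\geq|\im(\kappa^2)|=\re\lambda$, we have
\begin{equation} \label{eq:G}
\int|G_\lambda^\pm|^2=\frac1{4|\kappa|^2\re\kappa}\leq\frac1{2|\kappa|\re\lambda},\qquad \int|y|\,|G_\lambda^\pm|^2=\frac1{8|\kappa|^2(\re\kappa)^2}\leq\frac1{2(\re\lambda)^2}.
\end{equation}
Note also that $|\kappa|^2\geq\max\{\re\lambda,|\lambda|-c\}$. We set $G_\lambda=\mathrm{diag}(G_\lambda^+,G_\lambda^-)$.

\smallskip
\emph{Proof of (i).} The operator $K_k$ has become the multiplier $\cK(\lambda)h=W(G_\lambda*h)$, acting on $H^1(\R,\C^2)$. As $G_\lambda*$ is given by resolvents of $-\py^2$ at non-real points, $\cK$ is holomorphic in the half-plane $\{\re\lambda>0\}$. Each $\cK(\lambda)$ is compact, because $G_\lambda*$ maps $H^1$ into $H^2$ and the multiplication by $W$ is compact from $H^2$ to $H^1$ (Rellich's theorem and the decay of $W,W'$). Finally,
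\[ \nh{\cK(\lambda)h}\leq C\nh W\big(\|G_\lambda*h\|_{L^\infty}+\|G_\lambda*h'\|_{L^\infty}\big)\leq C\nld{G_\lambda}\nh h. \]
So, by \eqref{eq:G}, $\|\cK(\lambda)\|\to0$ as $|\lambda|\to+\infty$ in any half-plane $\{\re\lambda\geq\mu\}$ with $\mu>0$.

The analytic Fredholm theorem \cite[Theorem VI.14]{RS} states that if $\cK$ is a holomorphic family of compact operators on a Hilbert space, over a connected open set, and if $I-\cK(\lambda)$ is invertible at one point, then it is invertible outside a discrete set $Z$. It applies here, since $\|\cK(\lambda)\|<1$ for large real $\lambda$. Let $\mu>0$ be outside the countable set $\{\re\lambda\ ;\ \lambda\in Z\}$. On the line $\mu+i\R$, the function $(I-\cK(\lambda))^{-1}$ is norm continuous and tends to $I$ at infinity. It is therefore a bounded multiplier, which inverts $I-K_k$.

\smallskip
\emph{Proof of (ii).} By \eqref{eq:G}, $\nld{\rho G_\lambda}$ is bounded on the line $\mu+i\R$. The inequality $\rho(a+b)\leq\rho(a)\rho(b)$ and Young's inequality give
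\[ \nld{\rho\,(G_\lambda*q)}\leq C\nld{\rho G_\lambda}\|\rho q\|_{L^1}. \]
We apply this to $q=Wh$ and to $q=(Wh)'$. In both cases $\|\rho q\|_{L^1}\leq C\nh h$, because $\rho W$ and $\rho W'$ are in $L^2$. Since $|\rho'|\leq\rho$, we obtain $\nh{\rho\,(G_\lambda*(Wh))}\leq C\nh h$ uniformly on the line, and (ii) follows from Plancherel's theorem.
\end{proof}

\subsubsection{Gluing of the inverses}

Let $\mu>0$ be outside the union of the $N$ countable sets of Lemma \ref{th:one} (i). Define bounded operators on $X_\mu$ by
\[ B_k=(I-K_k)^{-1},\qquad B=I+\sum_kK_kB_k,\qquad P=SB,\qquad \cE=\sum_k\sum_{l\neq k}K_lK_kB_k. \]
The continuity of $Ph$ and its pointwise bound follow from the properties of $S$. Since $(D-V)S=I-\sum_lK_l$ and $(I-K_k)K_kB_k=K_k$, we have
\[ (D-V)P=\Big(I-\sum_lK_l\Big)B=I-\sum_lK_l+\sum_k\Big(K_k-\sum_{l\neq k}K_lK_kB_k\Big)=I-\cE. \]

To estimate $\cE$, we write, for $l\neq k$,
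\[ \chi_TK_lK_k=\big(\chi_T\rho_k^{-1}V_l\big)\big(\rho_kSV_k\big)S. \]
The last two factors are bounded on $X_\mu$, by Lemma \ref{th:one} (ii) and \eqref{eq:S}. For the first one, we use \eqref{eq:decay}, the inequality $\rho(y_k-y_l)\leq\rho(y_k)\rho(y_l)$, and $y_k-y_l=(v_l-v_k)t+x_l-x_k$ with $v_l\neq v_k$. For $t\geq1$, they give
\[ |\rho_k^{-1}V_l|+|\px(\rho_k^{-1}V_l)|\leq C\,\frac{e^{-\eta|y_l|}}{\rho(y_k)}\leq C\,\frac{\rho(y_l)e^{-\eta|y_l|}}{\rho(y_k-y_l)}\leq\frac C{\sqrt t}. \]
Hence $\chi_TK_lK_k$, and therefore $\chi_T\cE$, has norm at most $CT^{-1/2}$ on $X_\mu$. This proves Proposition \ref{th:inverse}, and completes the proof of Theorem \ref{th:main}. \qed

\appendix

\section{Appendix} \label{app}

\begin{proof}[Proof of Lemma \ref{th:interact}]
For $k\neq l$ and $t\geq0$, we have $|y_k|+|y_l|\geq v_*t-C$. By the choice of $\g$,
\begin{equation} \label{eq:overlap}
e^{-\eta|y_k|}e^{-\eta|y_l|}\leq Ce^{-3\g t}e^{-\eta|y_k|/2},
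\end{equation}
and the right-hand side is $O(e^{-3\g t})$ in $L^1\cap L^2$. With \eqref{eq:decay}, this bounds $\int|Y_j||Y_l|$.

Let $F=f$ or $F=f'$. Then $F$ is $C^3$ and $F(0)=0$, so that
\[ F(a+b)-F(a)-F(b)=\int_0^1\!\!\int_0^1F''(sa+s'b)(a,b)\,ds\,ds'. \]
If $a$ and $b$ are functions in a bounded subset of $W^{1,\infty}(\R)$, this expression and its derivative in $x$ are bounded pointwise by $C(|a|+|\px a|)(|b|+|\px b|)$. Take $a=R_1+\dots+R_{k-1}$ and $b=R_k$, and sum over $2\leq k\leq N$. By \eqref{eq:decay} and \eqref{eq:overlap}, we get $\nh{F(R)-\sum_kF(R_k)}\leq Ce^{-3\g t}$.

Finally,
\[ \big(f'(R)-f'(R_j)\big)Y_j=\Big(f'(R)-\sum_kf'(R_k)\Big)Y_j+\sum_{k\neq j}f'(R_k)Y_j. \]
The first term is $O(e^{-3\g t})$ in $H^1$ by what precedes, and so is the second by \eqref{eq:decay} and \eqref{eq:overlap}.
\end{proof}

\end{document}
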